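# The Aubin–Lions lemma for derivatives with memory: all monotone kernels and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved an Aubin–Lions theorem for the Caputo derivative of order $\gamma$. It gives compactness in $L^p$ when the derivative is bounded in $L^r$ with $r>p/(1+p\gamma)$. We remove this restriction: a bound in $L^1$, or in measures, suffices for all $p$ and $\gamma$. For a general nonnegative nonincreasing memory kernel, we prove that the same theorem holds if and only if the symbol of the derivative tends to infinity in modulus. No Sonine partner is needed. We also obtain compactness in $L^q$ for $q>p$, and for the Caputo derivative we determine the exact range of $q$.

## 1. Setting, known results and new results

### 1.1 Setting

Fix $0<T<\infty$ and write $L^p(X)=L^p(0,T;X)$. A *triple* consists of real Banach spaces $M\hookrightarrow B\hookrightarrow Y$ with the first embedding compact. Functions of time are extended by zero to $t<0$.

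A *kernel* is a nonzero measure $\kappa=b\delta_0+k(t)\,dt$, where $b\ge0$ and $k\in L^1(0,T)$ is nonnegative and nonincreasing. We set $k=0$ on $[T,\infty)$. For $u\in L^1(Y)$ with an assigned initial value $u_0\in Y$, the derivative and its symbol are
$$Du=\frac{d}{dt}\,\kappa*(u-u_0)\quad\text{on }(-\infty,T),\qquad \Phi(z)=z\int e^{-zt}\kappa(dt).$$

There is a positive measure $\ell$ with $\kappa*\ell=1$ (see §2). This identity on $[0,T)$ determines $\ell$ there. Three cases are standard.

- The Caputo derivative has $b=0$, $k=g_{1-\gamma}$ and $\ell=g_\gamma\,dt$ on $[0,T)$, where $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$.
- The ordinary derivative has $\kappa=\delta_0$ and $\ell=dt$.
- A kernel is *of type PC* if $b=0$ and $\ell$ has a density on $[0,T)$. This density is the Sonine partner of $k$.

To treat functions and measures together, put $F=\kappa*(u-u_0)$ and
$$f_h=\frac{F-F(\cdot-h)}{h},\qquad \|Du\|_r:=\sup_{h>0}\|f_h\|_{L^r(Y)}\quad(1\le r\le\infty).$$
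With $m_h=h^{-1}\mathbf 1_{(0,h)}$ we have $f_h=m_h*Du$. Hence $\|Du\|_r\le\|Du\|_{L^r(Y)}$ if $Du\in L^r(Y)$. If $Du$ is a $Y$-valued measure on $[0,T)$, then $\|Du\|_1$ is at most its total variation. Also $\|Du\|_1\le T^{1-1/r}\|Du\|_r$.

For $1\le p<\infty$ define
$$\mathcal W_{p,r}=\{u\in L^1(M):\ \ell*\|u\|_M^p\le1\text{ a.e. on }(0,T),\ \ \|Du\|_r\le1\text{ for some }u_0\in Y\},$$
$$\mathcal V_{p,r}=\{u\in L^1(M):\ \|u\|_{L^p(M)}\le1,\ \ \|Du\|_r\le1\text{ for some }u_0\in Y\}.$$
By scaling, the constants $1$ are no restriction.

The *memory bound* on $\ell*\|u\|_M^p$ is the hypothesis of Li and Liu. It is what an energy inequality $D\mathcal E+\|u\|_M^p\le0$ with $\mathcal E\ge0$ provides.

### 1.2 Known results

To my knowledge, the strongest earlier results are the following.

1. **Li and Liu** [1, Theorem 4.1]. For the Caputo derivative in $L^r(Y)$, the set $\mathcal W_{p,r}$ is relatively compact in $L^p(B)$ if $r>p/(1+p\gamma)$. Their Theorem 4.2 allows $r=1$, but assumes in addition a bound in $L^{p_1}(B)$ with $p_1>p$.

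2. **Wittbold, Wolejko and Zacher** [2, Theorem 3.2]. For PC kernels, $\mathcal V_{p,p}$ is relatively compact in $L^p(B)$. They state this for Hilbert triples and fixed $u_0$.

3. **Fritz, Süli and Wohlmuth** [3, §2.5]. For PC kernels with $\ell\in L^p(0,T)$, a bound in $L^p(M)$ and a bound on $Du$ in measures give compactness in $L^p(B)$. They take $Y$ to be a dual space and fix $u_0$. For the Caputo derivative their condition is $\gamma>1-1/p$, which is again the Li–Liu restriction at $r=1$.

4. **Simon** [4] and **Amann** [5]. Suppose that
$$\|x\|_B\le C\|x\|_M^{1-\theta}\|x\|_Y^\theta\qquad(x\in M).\tag{$I_\theta$}$$
Their embedding theorems for fractional Sobolev spaces then give, in the Caputo case, compactness in $L^q(B)$ for
$$\frac1q>\frac{1-\theta}{p}+\theta\Big(\frac1r-\gamma\Big).\tag{1}$$

In a different direction, [6] upgrades classical $L^p$ compactness to compactness in Morrey norms in time.

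Results 1–4 use no more of the memory bound than the $L^p(M)$ bound that it implies. We use its full strength.

### 1.3 New results

A family $W$ of strongly measurable $B$-valued functions is *tight* if, for every $\varepsilon>0$, there is a compact $Q\subset B$ with $|\{t:u(t)\notin Q\}|\le\varepsilon$ for all $u\in W$.

**Theorem 1.** *For any kernel, the following are equivalent.*

(a) *The symbol satisfies*
$$|\Phi(i\xi)|\to\infty\quad\text{as }|\xi|\to\infty.\tag{R}$$

(b) *For every triple and every $1\le p<\infty$, the set $\mathcal W_{p,1}$ is relatively compact in $L^p(B)$.*

(c) *Whenever $B\hookrightarrow Y$, every family that is tight in $B$, bounded in $L^1(Y)$, and has $\sup\|Du\|_1<\infty$ is relatively compact for convergence in measure in $B$.*

(d) *The set of real $u\in C_c^\infty(0,T)$ with $u_0=0$, $|u|\le1$ and $|Du|\le1$ is relatively compact in $L^1(0,T)$.*

Every PC kernel satisfies (R), as shown in §6. So (b) removes the restriction on $r$ from the Li–Liu theorem, with no added hypothesis. If (R) fails, then even the very weak statement (d) fails. For PC kernels, (c) also follows from translation estimates and [7]. Our proof of (c) needs no density for $\ell$.

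Section 7 shows that (R) holds for some kernels with $b=0$ that are not PC. It also shows that (R) can fail for a kernel lying between two power kernels.

For the next two theorems let $1\le p<\infty$, $1\le r,q\le\infty$, $0<\theta\le1$, and
$$\eta=\frac{1-\theta}{p}-\theta .$$

**Theorem 2.** *Assume (R) and $(I_\theta)$. Then $\mathcal W_{p,r}$ is relatively compact in $L^q(B)$ whenever*
$$\frac1q>\begin{cases}\dfrac\theta r+\eta&\text{if }\eta\ge0,\\[2mm] \dfrac1{r(p+1)}&\text{if }\eta<0.\end{cases}$$

This range does not depend on the kernel. For $\eta\ge0$ it is (1) with $\gamma=1$, the range for a full first derivative.

**Theorem 3.** *Let $D$ be the Caputo derivative of order $\gamma\in(0,1)$, and set*
$$\beta=\begin{cases}\dfrac\theta r+\eta&\text{if }\eta\ge0,\\[2mm] \min\Big\{\dfrac1{r(p+1)},\ \dfrac\theta r+\gamma\eta\Big\}&\text{if }\eta<0.\end{cases}$$
*Then $\mathcal W_{p,r}$ is relatively compact in $L^q(B)$ for every triple satisfying $(I_\theta)$ if and only if $1/q>\beta$.*

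Since $\frac\theta r+\frac{p}{r(p+1)}\eta=\frac1{r(p+1)}$, we can write
$$\beta=\frac\theta r+\alpha\eta,\qquad \alpha=\begin{cases}1&\text{if }\eta\ge0,\\ \max\{\gamma,\frac p{r(p+1)}\}&\text{if }\eta<0.\end{cases}\tag{2}$$
The right side of (1) exceeds $\beta$ by $(1-\alpha)(1-\theta)/p+(\alpha-\gamma)\theta$. This is positive for all $p,r,\gamma$ and all $0<\theta<1$.

For example, take $p=2$, $r=1$, $\theta=\frac12$ and $\gamma\le\frac12$. The earlier results give only $q<2$, while the exact range is $q<3$.

Theorem 3 also shows that the other two theorems are sharp. Letting $\theta\to0$ shows that $L^p(B)$ in Theorem 1(b) cannot be replaced by $L^q(B)$ for any $q>p$. Taking $\gamma$ small shows that, for $r<\infty$, Theorem 2 gives the largest range valid for all kernels satisfying (R).

The last theorem describes what remains true without the memory bound.

**Theorem 4.**

(i) *Let $1<p<\infty$. Then $\mathcal V_{p,p}$ is relatively compact in $L^p(B)$ for every triple if and only if (R) holds.*

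(ii) *Let $1\le p<\infty$. Then $\mathcal V_{p,1}$ is relatively compact in $L^p(B)$ for every triple if and only if $\ell|_{[0,T)}$ has a density in $L^p(0,T)$.*

Part (i) extends [2] to the largest possible class of monotone kernels. Sufficiency in (ii) is essentially [3]. Necessity in (ii) shows that Theorem 1(b) cannot be obtained from the $L^p(M)$ bound alone.

**Sources of the methods.** Positive resolvent kernels are a standard tool for Volterra equations [8, 2]. The truncation in Lemma 6 comes from potential theory, where it appears in Deny's compactness theorem; see [9] for related results on Markov resolvents. The use of tightness follows Rossi and Savaré [7]. The splitting that gives (10) is modelled on the Hedberg–Adams argument for Riesz potentials [10].

Below, $C$ denotes constants independent of $u$ and of the approximation parameters.

## 2. Resolvent estimates

Take $k$ right-continuous and write $k(t)=\nu((t,\infty))$ for a positive measure $\nu$ on $(0,T]$. Then $\int s\,\nu(ds)=\int k<\infty$, and
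$$\Phi(z)=bz+\int(1-e^{-zs})\,\nu(ds)\qquad(\operatorname{Re}z\ge0).$$
Thus $\Phi$ is a Bernstein function with $\Phi(0)=0$. By [11, Theorem 5.2], there is a weakly continuous convolution semigroup $(\mu_\tau)_{\tau\ge0}$ of probability measures on $[0,\infty)$ with Laplace transforms $e^{-\tau\Phi}$.

For $\lambda>0$ define
$$\ell=\int_0^\infty\mu_\tau\,d\tau,\qquad \rho_\lambda=\int_0^\infty e^{-\lambda\tau}\mu_\tau\,d\tau,$$
$$P_\lambda u=\lambda\rho_\lambda*u,\qquad s_\lambda(t)=1-\lambda\rho_\lambda([0,t]).$$
Then $0\le\rho_\lambda\le\ell$, and $\lambda\rho_\lambda$ is a probability measure. So $P_\lambda$ is a contraction on every $L^p(X)$, and $s_\lambda$ is nonincreasing on $[0,\infty)$ with values in $[0,1]$.

The Laplace transforms of $\ell$ and $\rho_\lambda$ are $1/\Phi$ and $1/(\lambda+\Phi)$. In particular $\ell$ is locally finite. Comparing transforms gives
$$\kappa*\ell=1,\qquad \ell=\rho_\lambda+\lambda\rho_\lambda*\ell,\qquad s_\lambda=\rho_\lambda*\kappa,\qquad s_\lambda+\lambda\,\ell*s_\lambda=1.\tag{3}$$

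Put $K(t)=\kappa([0,t])$ and $U(t)=\ell([0,t])$. The first identity in (3) gives
$$K(t)U(t)\ge t,\qquad K(s)U(t)\le s+t.\tag{4}$$
The last two identities and the monotonicity of $s_\lambda$ give
$$\int_0^\infty s_\lambda\,dt=\frac{K(T)}\lambda,\qquad s_\lambda(t)\le\frac1{1+\lambda U(t)}\quad\text{a.e.}\tag{5}$$

**Lemma 5.** *Let $u\in L^1(Y)$ with $\|Du\|_r<\infty$, and put $\bar u(t)=t^{-1}\int_0^tu$. Then*
$$m_h*(u-u_0)=\ell*f_h,\qquad T\|u_0\|_Y\le\|u\|_{L^1(Y)}+U(T)\|Du\|_1,\tag{6}$$
$$\|u-P_\lambda u-s_\lambda u_0\|_{L^r(Y)}\le\lambda^{-1}\|Du\|_r.\tag{7}$$
*If $r>1$ and $r'$ is the conjugate exponent, then*
$$\|(\bar u-u_0)/U\|_{L^r(Y)}\le r'\|Du\|_r.\tag{8}$$
*If $u\in\mathcal W_{p,r}$, then*
$$\int_0^t\|u\|_M^p\le K(t)\quad(0<t\le T),\qquad \|P_\lambda u\|_{L^\infty(M)}\le\lambda^{1/p}.\tag{9}$$

*Proof.* Let $v=u-u_0$. By (3),
$$\ell*F=1*v,\qquad \rho_\lambda*F=s_\lambda*v=1*(v-P_\lambda v).$$
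Taking backward difference quotients gives
$$m_h*v=\ell*f_h,\qquad m_h*(v-P_\lambda v)=\rho_\lambda*f_h.$$
For $w\in L^1(Y)$ we have $m_h*w\to w$ a.e. and in $L^1(Y)$ as $h\to0$. Also $v-P_\lambda v=u-P_\lambda u-s_\lambda u_0$. Young's inequality and Fatou's lemma now give (7) and $\|v\|_{L^1(Y)}\le U(T)\|Du\|_1$. The latter gives (6).

Next,
$$\Big\|\int_0^tm_h*v\Big\|_Y\le U(t)\int_0^t\|f_h\|_Y.$$
Divide by $tU(t)$, apply Hardy's inequality, and let $h\to0$. This proves (8).

Finally, $1*\|u\|_M^p=\kappa*(\ell*\|u\|_M^p)\le K$ a.e., and hence everywhere on $(0,T]$ by continuity. By Jensen's inequality,
$$\|P_\lambda u\|_M^p\le\lambda\rho_\lambda*\|u\|_M^p\le\lambda\,\ell*\|u\|_M^p\le\lambda\quad\text{a.e.}\qquad\square$$

In particular, $\mathcal W_{p,r}$ is bounded in $L^p(M)$. By (6), the initial values of members of $\mathcal W_{p,r}$ and $\mathcal V_{p,r}$ are bounded in $Y$.

## 3. Proof of Theorem 1

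Convergence in measure is induced by the complete translation-invariant metric
$$d(u,v)=\int_0^T\min\{1,\|u-v\|\}\,dt.$$

**Lemma 6.** *Assume (R). Then $P_\lambda$ is compact on $L^2(0,T)$. Moreover, for each $A>0$, the set of scalar $u\in L^1(0,T)$ with $|u_0|+\|Du\|_1\le A$ is totally bounded for $d$.*

*Proof.* The operator $P_\lambda$ is the compression to $(0,T)$ of the Fourier multiplier $\lambda/(\lambda+\Phi(i\xi))$. This multiplier is bounded and tends to zero at infinity. Cutting it off to $|\xi|\le R$ gives an operator with bounded integral kernel, which is Hilbert–Schmidt on $L^2(0,T)$. These operators converge to $P_\lambda$ in norm as $R\to\infty$, so $P_\lambda$ is compact.

By (6), $u$ is the $L^1$ limit of $u_0+\ell*f_h^+-\ell*f_h^-$. Sums and closures of totally bounded sets are totally bounded. It therefore suffices to treat the functions $v=\ell*f$ with $f\ge0$ and $\|f\|_{L^1}\le A$.

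By (3), $P_\lambda v=v-\rho_\lambda*f\le v$. For $N>0$ put $w=\min\{v,N\}$. Then
$$P_\lambda w\le\min\{P_\lambda v,N\}\le w.$$
Since $w-P_\lambda w\ge0$, Fubini's theorem and (5) give
$$\|w-P_\lambda w\|_{L^1}=\int_0^Tw(t)\,s_\lambda(T-t)\,dt\le\frac{NK(T)}\lambda.$$
Also $|\{v\ne w\}|\le AU(T)/N$ by Chebyshev's inequality. Hence
$$d(v,P_\lambda w)\le\frac{AU(T)}N+\frac{NK(T)}\lambda.$$
Choosing first $N$ and then $\lambda$ makes this arbitrarily small, uniformly in $v$. For fixed $N$ and $\lambda$, the functions $P_\lambda w$ lie in a compact subset of $L^2(0,T)$. This proves total boundedness. $\square$

**(a) ⇒ (c).** Let $W$ be a family as in (c). Its initial values are bounded in $Y$ by (6). By Lemma 6, the set $\{\langle y,u\rangle:u\in W\}$ is totally bounded in measure for each $y\in Y^*$.

Fix $\varepsilon>0$ and take the compact set $Q$ given by tightness. The set
$$S=\{x\in Q-Q:\|x\|_B\ge\varepsilon\}$$
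is compact in $B$, and $Y^*$ separates the points of $B$. So there are $y_1,\dots,y_n\in Y^*$ with $\max_i|\langle y_i,x\rangle|>1$ for all $x\in S$.

Partition $W$ into finitely many classes such that any $u,v$ in the same class satisfy
$$|\{t:\max_i|\langle y_i,u(t)-v(t)\rangle|>1\}|\le\varepsilon.$$
Such $u,v$ satisfy $|\{\|u-v\|_B\ge\varepsilon\}|\le3\varepsilon$. Hence $W$ is totally bounded in measure.

**(c) ⇒ (b).** The set $\mathcal W_{p,1}$ is bounded in $L^p(M)$. It is therefore tight in $B$ and bounded in $L^1(Y)$. By (c), it is relatively compact in measure in $B$, and so also in $Y$.

Let $u\in\mathcal W_{p,1}$ and $\sigma\ge1$, and take $\lambda=\sigma^p$. By (9) and the bound on $u_0$,
$$\|P_\lambda u+s_\lambda u_0\|_{L^\infty(Y)}\le C_0\sigma,$$
with $C_0$ independent of $u$ and $\sigma$. By (7) and Chebyshev's inequality,
$$|\{t:\|u(t)\|_Y>(C_0+1)\sigma\}|\le\frac1{\sigma\lambda}=\sigma^{-(p+1)}.\tag{10}$$
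Thus the functions $\|u\|_Y^p$ are uniformly integrable. By Vitali's theorem, $\mathcal W_{p,1}$ is relatively compact in $L^p(Y)$.

For every $\varepsilon>0$, the Ehrling–Lions inequality gives $\|x\|_B\le\varepsilon\|x\|_M+C_\varepsilon\|x\|_Y$. So a sequence that is bounded in $L^p(M)$ and Cauchy in $L^p(Y)$ is Cauchy in $L^p(B)$. This proves (b).

**(b) ⇒ (d).** Take $M=B=Y=\mathbb R$. The set in (d) lies in a multiple of $\mathcal W_{1,1}$.

**(d) ⇒ (a).** Suppose that $|\xi_n|\to\infty$ and $|\Phi(i\xi_n)|\le C$. For $z\in C_c^\infty(0,T)$ with initial value zero,
$$Dz(t)=\kappa*z'(t)=bz'(t)+\int\big(z(t)-z(t-s)\big)\,\nu(ds).$$
Fix a real nonzero $\varphi\in C_c^\infty(0,T)$ and let $z_n(t)=\varphi(t)e^{i\xi_nt}$. Then
$$e^{-i\xi_nt}Dz_n(t)=\Phi(i\xi_n)\varphi(t)+b\varphi'(t)+\int\big(\varphi(t)-\varphi(t-s)\big)e^{-i\xi_ns}\,\nu(ds).$$
Hence $|Dz_n|\le C\|\varphi\|_\infty+K(T)\|\varphi'\|_\infty$. A fixed positive multiple of $u_n=\operatorname{Re}z_n$ therefore lies in the set in (d).

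The $u_n$ are uniformly bounded and tend weakly to zero, while $\|u_n\|_{L^2}^2\to\frac12\|\varphi\|_{L^2}^2$. So no subsequence converges in $L^1$, and (d) fails. $\square$

## 4. Proof of Theorem 2

The initial value $u_0$ need not lie in $M$. We first replace it in (7) by a suitable average of $u$.

**Lemma 7.** *Assume (R), and put $\lambda_0=2K(T/2)/T$. For every $u\in\mathcal W_{p,r}$ and $\lambda\ge\lambda_0$ there is a function $u_\lambda$ with*
$$\|u_\lambda\|_{L^p(M)}\le C,\qquad\|u_\lambda\|_{L^\infty(M)}\le2\lambda^{1/p},\qquad\|u-u_\lambda\|_{L^r(Y)}\le C/\lambda.$$

*Proof.* It suffices to find $x_\lambda\in M$ with
$$\|x_\lambda\|_M^p\le\lambda,\qquad\|s_\lambda\|_{L^r(0,T)}\,\|x_\lambda-u_0\|_Y\le C/\lambda.\tag{11}$$
Indeed, $u_\lambda=P_\lambda u+s_\lambda x_\lambda$ then has the stated properties, by (7), (9) and $\int s_\lambda^p\le K(T)/\lambda$.

If $r=1$, take $x_\lambda=0$ and use (5).

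Let $r>1$. The function $K(t)/t$ is continuous and nonincreasing. It tends to infinity as $t\to0$: otherwise $b=0$ and $k$ is bounded, so $|\Phi(i\xi)|\le2k(0+)$, contrary to (R). Hence there is $\delta\in(0,T/2]$ with $K(\delta)=\lambda\delta$.

Choose $t_*\in[\delta,T]$ minimizing $\|\bar u(t)-u_0\|_Y$, and put $x_\lambda=\bar u(t_*)$. By Jensen's inequality and (9),
$$\|x_\lambda\|_M^p\le K(t_*)/t_*\le\lambda.$$
Let $H=\|1/U\|_{L^r(\delta,T)}$. By (8) and the choice of $t_*$,
$$H\,\|x_\lambda-u_0\|_Y\le r'.$$
By (4), $U(2\delta)\le3\delta/K(\delta)=3/\lambda$. Restricting the norm $H$ to $(\delta,2\delta)$ gives $H\ge\lambda\delta^{1/r}/3$. Therefore (5) yields
$$\|s_\lambda\|_{L^r(0,T)}\le\delta^{1/r}+H/\lambda\le4H/\lambda.$$
This proves (11) with $C=4r'$. $\square$

**Case $\eta\ge0$.** Here $\theta\le1/(p+1)$. Put $\beta=\theta/r+\eta$, and first let $\beta<1/q\le\beta+\theta$. There is $\sigma\in[p,\infty)$ with
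$$\frac1q=\frac{1-\theta}\sigma+\frac\theta r.$$
Let $\lambda_j=2^j\lambda_0$ and $d_j=u_{\lambda_{j+1}}-u_{\lambda_j}$. Lemma 7 and interpolation between $L^p$ and $L^\infty$ give
$$\|d_j\|_{L^\sigma(M)}\le C2^{j(1/p-1/\sigma)},\qquad\|d_j\|_{L^r(Y)}\le C2^{-j}.$$
By $(I_\theta)$ and Hölder's inequality,
$$\|d_j\|_{L^q(B)}\le C\|d_j\|_{L^\sigma(M)}^{1-\theta}\|d_j\|_{L^r(Y)}^\theta\le C2^{j(\beta-1/q)}.$$
This is summable in $j$. Since $u=u_{\lambda_0}+\sum_{j\ge0} d_j$ in $L^r(Y)$, the set $\mathcal W_{p,r}$ is bounded in $L^q(B)$.

As $T<\infty$, boundedness follows for every $q$ with $1/q>\beta$. For each such $q$, it thus also holds for some larger exponent. The set is relatively compact in measure by Theorem 1. Vitali's theorem gives relative compactness in $L^q(B)$.

**Case $\eta<0$.** Now $\theta>\theta_0:=1/(p+1)$. Since $\|x\|_Y\le C\|x\|_M$, condition $(I_\theta)$ implies $(I_{\theta_0})$. For $\theta_0$ the value of $\eta$ is zero, so the first case gives the range $1/q>1/(r(p+1))$. $\square$

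## 5. Proof of Theorem 3

The Caputo kernel satisfies (R). Indeed $\Phi(i\xi)=(i\xi)^\gamma+O(1)$, because truncating $g_{1-\gamma}$ at $T$ changes $\nu$ by a finite signed measure.

### 5.1 Sufficiency

By Theorem 2, it remains to treat $\eta<0$ and $1/q>\theta/r+\gamma\eta$. If $q<r/\theta$, replace $q$ by $r/\theta$, which still satisfies this inequality. So we may assume $\theta q\ge r$.

Let $u\in\mathcal W_{p,r}$. Since $g_\gamma$ is decreasing, the memory bound gives
$$\int_I\|u\|_M^p\le\Gamma(\gamma)|I|^{1-\gamma}\quad\text{for every interval }I\subset(0,T).\tag{12}$$
For $s>0$ we have $\|g_\gamma(\cdot+s)-g_\gamma\|_{L^1(\mathbb R)}=2s^\gamma/\Gamma(1+\gamma)$. So (6), Young's inequality and Fatou's lemma give, as in [1, Proposition 3.4],
$$\|u(\cdot+s)-u\|_{L^r(0,T-s;Y)}\le Cs^\gamma.\tag{13}$$

Let $E_j$ be the operator of averaging over the $2^j$ dyadic subintervals of $(0,T)$, which have length $h_j=2^{-j}T$. By (12),
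$$\|E_ju\|_{L^\infty(M)}\le Ch_j^{-\gamma/p}.$$
Moreover,
$$\|u(t)-E_ju(t)\|_Y\le h_j^{-1}\int_{|s|<h_j,\ 0<t+s<T}\|u(t)-u(t+s)\|_Y\,ds.$$
Minkowski's inequality and (13) therefore give $\|u-E_ju\|_{L^r(Y)}\le Ch_j^\gamma$.

The function $d_j=E_{j+1}u-E_ju$ is constant on dyadic intervals of length $h_j/2$. Since $\theta q\ge r$,
$$\|d_j\|_{L^{\theta q}(Y)}\le Ch_j^{1/(\theta q)-1/r}\|d_j\|_{L^r(Y)}\le Ch_j^{1/(\theta q)-1/r+\gamma}.$$
By $(I_\theta)$,
$$\|d_j\|_{L^q(B)}\le C\|d_j\|_{L^\infty(M)}^{1-\theta}\|d_j\|_{L^{\theta q}(Y)}^\theta\le Ch_j^{1/q-\theta/r-\gamma\eta}.$$
The exponent is positive, so $E_ju\to u$ in $L^q(B)$ uniformly on $\mathcal W_{p,r}$.

For fixed $j$, the set $E_j\mathcal W_{p,r}$ consists of step functions on a fixed partition with values bounded in $M$. It is therefore relatively compact in $L^\infty(B)$. Hence $\mathcal W_{p,r}$ is totally bounded in $L^q(B)$. The argument includes $q=\infty$.

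### 5.2 Necessity

On the circle $\mathbb T$, take $M=H^1$, $B=H^{1-\theta}$ and $Y=L^2$. This triple satisfies $(I_\theta)$. Let $\alpha$ be as in (2), so that
$$\gamma\le\alpha\le1,\qquad \alpha(1+1/p)\ge1/r.$$

For $0<\varepsilon<\min\{1,T\}$ put
$$h=\varepsilon^{\alpha/\gamma},\qquad N=\lfloor\varepsilon/h\rfloor\ge1,\qquad a=T/N.$$
Then $\varepsilon/2\le Nh\le\varepsilon$ and $a\ge h$. Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$, and let
$$v(t)=\sum_{i=0}^{N-1}\varphi\Big(\frac{t-ia}h\Big).$$
The bumps are disjoint, so $\|v\|_{L^q}\asymp\varepsilon^{1/q}$.

*The derivative.* The function $\psi=g_{1-\gamma}*\varphi'$ vanishes for $t\le0$ and is bounded. Integration by parts for $t\ge2$ shows that $|\psi(t)|\le C(1+|t|)^{-1-\gamma}$. With initial value zero,
$$Dv=h^{-\gamma}\sum_i\psi\big((t-ia)/h\big).$$
Since $a\ge h$, we get $\|Dv\|_{L^\infty}\le Ch^{-\gamma}$ and $\|Dv\|_{L^1}\le Ch^{-\gamma}Nh$. Thus
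$$\|Dv\|_{L^r}\le C\varepsilon^{1/r-\alpha}.\tag{14}$$

*The memory bound.* At a time $t$, the two most recently started bumps contribute at most $Ch^\gamma$ to $g_\gamma*v^p$. The earlier bumps lie at distances at least $a,2a,\dots$ from $t$. Hence
$$g_\gamma*v^p\le C\Big(h^\gamma+h\sum_{i=1}^N(ia)^{\gamma-1}\Big)\le C(h^\gamma+Nh)\le C\varepsilon^\alpha.\tag{15}$$

*The counterexample.* Put $\Lambda=\varepsilon^{1/r-\alpha-\alpha/p}\ge1$ and
$$u^\varepsilon(t,x)=\varepsilon^{\alpha-1/r}\,v(t)\cos(\lceil\Lambda\rceil x).$$
Then $\|u^\varepsilon(t)\|_M\asymp\varepsilon^{-\alpha/p}v(t)$. By (14) and (15), there is $c>0$ such that $cu^\varepsilon\in\mathcal W_{p,r}$ for all $\varepsilon$. On the other hand,
$$\|u^\varepsilon\|_{L^q(B)}\asymp\varepsilon^{\alpha-1/r}\Lambda^{1-\theta}\varepsilon^{1/q}=\varepsilon^{1/q-\beta}.$$

The time support of $u^\varepsilon$ has measure at most $\varepsilon$, so $u^\varepsilon\to0$ in measure as $\varepsilon\to0$. If $1/q\le\beta$, the norms above stay bounded away from zero. Hence $\mathcal W_{p,r}$ is not relatively compact in $L^q(B)$. $\square$

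## 6. Proof of Theorem 4

**(i)** Compactness of $\mathcal V_{p,p}$ for $M=B=Y=\mathbb R$ implies Theorem 1(d), and hence (R).

Conversely, assume (R). The operator $P_\lambda$ is compact on $L^2(0,T)$ and bounded on $L^s(0,T)$ for every $1\le s\le\infty$. By Krasnosel'skii's theorem, an operator that is compact at one exponent and bounded at another is compact at the exponents strictly between them. So $P_\lambda$ is compact on $L^p(0,T)$.

By (3), $\|\ell*g-P_\lambda(\ell*g)\|_{L^p}\le\lambda^{-1}\|g\|_{L^p}$. Thus $g\mapsto\ell*g$ is compact on $L^p(0,T)$. In particular, the functions $|\ell*g|^p$ with $\|g\|_{L^p}\le1$ are uniformly integrable.

For $u\in\mathcal V_{p,p}$, (6) gives $\|m_h*(u-u_0)\|_Y\le\ell*\|f_h\|_Y$. By Fatou's lemma and the bound on $u_0$, the functions $\|u\|_Y^p$ are uniformly integrable. We conclude as in §3, using Theorem 1(c), Vitali's theorem and the Ehrling–Lions inequality.

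**(ii)** Suppose that $\ell|_{[0,T)}$ has density $l\in L^p(0,T)$, and extend $l$ by zero to $\mathbb R$. For $u\in\mathcal V_{p,1}$, (6), Young's inequality and Fatou's lemma give
$$\|u(\cdot+s)-u\|_{L^p(0,T-s;Y)}\le\|l(\cdot+s)-l\|_{L^p(\mathbb R)}\to0\quad(s\to0).$$
A bounded subset of $L^p(M)$ whose translates converge uniformly in this sense is relatively compact in $L^p(B)$ [4, Theorem 5].

Conversely, suppose that $\mathcal V_{p,1}$ is relatively compact in $L^p$ for $M=B=Y=\mathbb R$. The functions $v_n=\ell*m_{1/n}$, with initial value zero, are each bounded. They satisfy $Dv_n=m_{1/n}$ and $\|v_n\|_{L^1}\le U(T)$.

If $\|v_n\|_{L^p}\to\infty$ along a subsequence, then $v_n/\|v_n\|_{L^p}$ eventually lies in $\mathcal V_{p,1}$. It has norm one in $L^p$ and tends to zero in $L^1$, which contradicts compactness.

So $(v_n)$ lies in a multiple of $\mathcal V_{p,1}$, and a subsequence converges in $L^p(0,T)$. Since $v_n\to\ell$ as distributions on $(-\infty,T)$, the limit is a density for $\ell|_{[0,T)}$. $\square$

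By (ii) with $p=1$, every PC kernel satisfies Theorem 1(d). Hence every PC kernel satisfies (R).

## 7. Two examples

Take $T=1$ and $b=0$. Lacunary Lévy measures like those below are a classical source of singular infinitely divisible laws; see [12, §27].

### Example A: a power singularity is not enough

Let $x_n=2^{-2^n}$ and $\nu=\sum_{n\ge0}x_n^{-1/2}\delta_{x_n}$. For $x_{n+1}\le t<x_n$,
$$x_n^{-1/2}\le k(t)=\sum_{j\le n}x_j^{-1/2}\le2x_n^{-1/2}.$$
Since $x_{n+1}=x_n^2$, this gives
$$t^{-1/4}\le k(t)\le2t^{-1/2}\qquad(0<t<1/2).$$
For $j\le n$ the ratio $x_j/x_n$ is an integer. Therefore
$$|\Phi(2\pi i/x_n)|\le\frac{2\pi}{x_n}\sum_{j>n}x_j^{1/2}=\frac{2\pi}{x_n}\sum_{j\ge n}x_j\le4\pi.$$
So (R) fails, and with it every statement in Theorem 1.

### Example B: compactness without a Sonine partner

For $\omega>1$ let $k(t)=\lfloor\log_\omega(1/t)\rfloor$ a.e., so that $\nu=\sum_{j\ge1}\delta_{\omega^{-j}}$. A *Pisot number* is a real algebraic integer greater than $1$ whose other conjugates, if any, have modulus less than $1$.

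**Proposition 8.** *This kernel is never of type PC. It satisfies (R) if and only if $\omega$ is not a Pisot number.*

Thus the statements of Theorem 1 hold for $\omega=3/2$ and fail for $\omega=2$.

*Proof.* If $\omega$ is a Pisot number, then $\operatorname{dist}(\omega^j,\mathbb Z)$ decays geometrically as $j\to\pm\infty$. Hence, for all $n$,
$$|\Phi(2\pi i\omega^n)|\le2\pi\sum_{j\in\mathbb Z}\operatorname{dist}(\omega^j,\mathbb Z)<\infty,$$
and (R) fails.

Conversely, suppose that (R) fails. Since $\Phi(-i\xi)=\overline{\Phi(i\xi)}$, there are $\xi_n\to+\infty$ with $|\Phi(i\xi_n)|\le C$. Passing to a subsequence, write $\xi_n=2\pi y_n\omega^{J_n}$ with integers $J_n\to\infty$ and $y_n\to y\in[1,\omega]$. Then
$$2\sum_{j=0}^{J_n-1}\sin^2(\pi y_n\omega^j)\le\operatorname{Re}\Phi(i\xi_n)\le C.$$
By Fatou's lemma, $\sum_{j\ge0}\sin^2(\pi y\omega^j)<\infty$. Pisot's theorem [13, Chapter I] states that convergence of this series for some $y\ne0$ forces $\omega$ to be a Pisot number.

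It remains to show that $\ell$ has no density on $[0,1)$. The measure $\mu_\tau$ is the law of $\sum_{j\ge1}N_j\omega^{-j}$, where the $N_j$ are independent Poisson variables of mean $\tau$. Choose $c>0$ so small that $\binom{n+\lfloor cn\rfloor}{n}\le\omega^{n/2}$ for all large $n$. Define
$$G_n=\Big\{\sum_{j=1}^na_j\omega^{-j}+s:\ a_j\in\mathbb N_0,\ \sum_{j=1}^n a_j\le cn,\ 0\le s\le n\omega^{-n}\Big\}.$$
Then $|G_n|\le n\omega^{-n/2}$ for large $n$, so $|G_n|\to0$.

Let $\tau<c$. By the law of large numbers, $\sum_{j\le n}N_j\le cn$ with probability tending to one. By Markov's inequality, the same holds for $\sum_{j>n}N_j\omega^{-j}\le n\omega^{-n}$. So $\mu_\tau(G_n)\to1$, and Fatou's lemma gives
$$\liminf_n\ell(G_n\cap[0,1))\ge\int_0^c\mu_\tau([0,1))\,d\tau.$$
The right side is positive because $\mu_\tau\to\delta_0$ weakly as $\tau\to0$. Hence $\ell$ is not absolutely continuous on $[0,1)$. $\square$

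## References

[1] L. Li and J.-G. Liu, *Some compactness criteria for weak solutions of time fractional PDEs*, SIAM J. Math. Anal. 50 (2018), 3963–3995.

[2] P. Wittbold, P. Wolejko and R. Zacher, *Bounded weak solutions of time-fractional porous medium type and more general nonlinear and degenerate evolutionary integro-differential equations*, J. Math. Anal. Appl. 499 (2021); arXiv:2008.10919.

[3] M. Fritz, E. Süli and B. Wohlmuth, *On the well-posedness of a nonlocal kinetic model for dilute polymers with anomalous diffusion*, arXiv:2511.06570.

[4] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.

[5] H. Amann, *Compact embeddings of vector-valued Sobolev and Besov spaces*, Glas. Mat. 35 (2000), 161–177.

[6] R. Shahmurov and V. Shahmurov, *Compact embeddings of vector-valued Morrey spaces*, arXiv:2609.29152.

[7] R. Rossi and G. Savaré, *Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 395–431.

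[8] Ph. Clément and J. A. Nohel, *Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels*, SIAM J. Math. Anal. 12 (1981), 514–535.

[9] T. Klimsiak, *Right Markov processes and systems of semilinear equations with measure data*, arXiv:1503.06403.

[10] D. R. Adams, *A note on Riesz potentials*, Duke Math. J. 42 (1975), 765–778.

[11] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[12] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[13] R. Salem, *Algebraic Numbers and Fourier Analysis*, Heath, 1963.
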